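\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dom}{\mathrm{Dom}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Diagonalization of a $\delta$-shell interaction on a line]{Diagonalization of two-dimensional Dirac operators with $\delta$-shell interactions on a straight line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Behrndt, Holzmann, and Tu\v{s}ek on the spectrum of the two-dimensional Dirac operator with a hermitian $\delta$-shell interaction on a straight line. After folding at the line, the eigenvectors of one normal $2\times2$ matrix split each fiber into two supersymmetric half-line operators. As a result, the full operator is unitarily equivalent to the orthogonal sum of the free Dirac operator and two explicit scalar multiplication operators. The absolutely continuous, singular continuous, and point spectra are read off from this sum.
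\end{abstract}

\maketitle

\section{Introduction}

This note concerns the operator in $L^2(\R^2;\C^2)$ that corresponds to the formal expression
\begin{equation}\label{eq:formal}
\hat H_M=\sigma_1(-i\partial_x)+\sigma_2(-i\partial_y)+\sigma_3m+M\delta_\Sigma,
\qquad M=\eta+\omega\sigma_1+\lambda\sigma_2+\tau\sigma_3 .
\end{equation}
Here $\Sigma$ is the line $x=0$, the $\sigma_j$ are the Pauli matrices, and $m,\eta,\tau,\lambda,\omega\in\R$. Thus $M$ is an arbitrary hermitian $2\times 2$ matrix. We put
\[
d:=\det M=\eta^2-\tau^2-\lambda^2-\omega^2 .
\]

Behrndt, Holzmann, and Tu\v{s}ek determined the spectrum of $\hat H_M$ for $\omega=0$ and $d\neq-4$ in \cite[Theorem~6.2]{BHT23}, and they removed $\omega$ by a gauge transformation as in \cite{CLMT}. Their theorem says that there is no singular continuous spectrum, that the spectrum consists of the free spectrum and the closed ranges of at most two explicit energy bands, and that an eigenvalue occurs for exactly two families of parameters. The electrostatic case had been studied in \cite{BHT22}. The excluded case $\omega=0$, $d=-4$ leads to the half-plane operators of \cite{GL}. Later work treats the essential spectrum for curves with straight ends \cite{BEHT} and the eigenfunctions at critical coupling \cite{BCF}.

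The only proof of the full theorem that we know of is the original one. It decomposes $\hat H_M$ into one-dimensional fibers, whose self-adjointness is taken from \cite{BD}. A Krein resolvent formula is derived, and absolute continuity of the fibers outside their gaps is obtained by adapting the analysis of boundary values of the resolvent in \cite[Proposition~2.3]{PR}. The eigenvalues of the fibers are found by matching exponential solutions, with the energy $-m$ as a separate case. Finally, an abstract theorem on direct integrals excludes singular continuous spectrum.

We keep the fiber decomposition and replace the subsequent steps by one explicit unitary equivalence,
\begin{equation}\label{eq:intro}
\hat H_M\cong\hat H_0\oplus Z_+\oplus Z_- ,
\end{equation}
where $\hat H_0$ is the free operator and $Z_\pm$ are the operators of multiplication by the energy bands. The idea is the following. Once the fiber with momentum $k$ is folded onto a half-line, its incoming and outgoing components are coupled at the endpoint by the Cayley transform $U$ of $M$, and in the interior by $B=k\sigma_2+m\sigma_3$. These two matrices do not commute in general. However, the operator depends on them only through the product $UB$, which is normal because $B^2$ is scalar. Diagonalizing $UB$ gives one half-line operator for each eigenvalue $z+i\mu$. It has a bound state exactly when $\mu>0$, the energy of this state is $z$, and the rest of the operator is equivalent to one half of the free fiber. Apart from Fourier transforms and the definition of a direct integral, the only tool needed for \eqref{eq:intro} is the polar decomposition. The equivalence holds for all $M$, and it gives more than \cite[Theorem~6.2]{BHT23}, since it also determines the spectral multiplicities.

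Several ingredients are known. Folding and unitary boundary matrices are standard; see, e.g., \cite{BH,FGMSS}. For Schr\"odinger operators with a point interaction, the spectrum is determined by the eigenvalues of the unitary boundary matrix itself \cite{TFC}. The treatment of the half-line operators is the usual supersymmetry argument \cite[Chapter~5]{Th}, which was applied to Dirac operators with zigzag boundary conditions in \cite{Sch}. The step that we have not found in the literature is the reduction of a general interaction to this supersymmetric situation by means of $UB$.

Section~\ref{sec:def} contains the definitions. The fibers are decoupled in Section~\ref{sec:unitary} and diagonalized in Section~\ref{sec:fibers}. In Section~\ref{sec:2d} we obtain \eqref{eq:intro} and deduce Theorem~\ref{thm:main}, which for $\omega=0$ is \cite[Theorem~6.2]{BHT23}.

\section{Fiber operators and the free Dirac operator}\label{sec:def}

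In this section we fix the notation and define $\hat H_M$. Scalars are identified with multiples of the identity, and $\cong$ denotes unitary equivalence. Let
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and write $\sigma\cdot a=a_1\sigma_1+a_2\sigma_2+a_3\sigma_3$ for $a\in\R^3$. Then
\begin{equation}\label{eq:pauli}
(\sigma\cdot a)(\sigma\cdot q)=a\cdot q+i\,\sigma\cdot(a\times q),\qquad a,q\in\R^3 .
\end{equation}
The hermitian matrix $\sigma\cdot a$ has the eigenvalues $\pm|a|$. We always use an orthonormal eigenbasis that is a Borel function of $a$, such as the usual one in spherical coordinates.

The following is the definition of \eqref{eq:formal} adopted in \cite{BHT23}.

\begin{definition}\label{def:op}
For $k\in\R$ let $B=k\sigma_2+m\sigma_3$. The operator $H_M[k]$ in $L^2(\R;\C^2)$ acts as $\psi\mapsto-i\sigma_1\psi'+B\psi$ on $\R\setminus\{0\}$. Its domain consists of all $\psi\in H^1(\R\setminus\{0\};\C^2)$ with
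\begin{equation}\label{eq:TC}
2i\sigma_1\bigl(\psi(0_+)-\psi(0_-)\bigr)=M\bigl(\psi(0_+)+\psi(0_-)\bigr).
\end{equation}
With the Fourier transform $\mathscr F$ in the variable $y$, we set
\[
\hat H_M:=\mathscr F^{-1}\Bigl(\int_\R^\oplus H_M[k]\,\dd k\Bigr)\mathscr F .
\]
\end{definition}

The self-adjointness of the fibers and their measurability in $k$ will come out of the proof.

For $M=0$ the condition \eqref{eq:TC} means continuity, and the Fourier transform in $x$ turns $H_0[k]$ into multiplication by $\sigma\cdot(p,k,m)$. The eigenvalues of this matrix are even in $p$. Separating $p>0$ from $p<0$, we get
\begin{equation}\label{eq:free}
H_0[k]\cong F[k]\oplus F[k],\qquad
F[k]:=\sigma_3\sqrt{p^2+k^2+m^2}\quad\text{in }L^2(\R_+,\dd p;\C^2).
\end{equation}
Polar coordinates in the $(p,k)$-plane give the familiar fact that $\hat H_0$ is purely absolutely continuous, with
\[
\sigma(\hat H_0)=(-\infty,-|m|]\cup[|m|,+\infty).
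\]

\section{Unitary equivalence to half-line operators}\label{sec:unitary}

In this section $k$ is fixed, and we split $H_M[k]$ into two operators on $\R_+$.

\subsection{Folding}
The orthogonal projections $P_\pm=\frac12(1\pm\sigma_1)$ satisfy $P_\pm B=BP_\mp$, because $B$ anticommutes with $\sigma_1$. For $x>0$ put
\[
f(x)=P_+\psi(x)+P_-\psi(-x),\qquad g(x)=P_-\psi(x)+P_+\psi(-x).
\]
The map $\psi\mapsto(f,g)$ is unitary from $L^2(\R;\C^2)$ onto $L^2(\R_+;\C^2)^2$, and it takes $H^1(\R\setminus\{0\};\C^2)$ onto $H^1(\R_+;\C^2)^2$. The action of $H_M[k]$ becomes
\[
(f,g)\mapsto(-if'+Bg,\ ig'+Bf).
\]
Since $f+g=\psi(x)+\psi(-x)$ and $f-g=\sigma_1(\psi(x)-\psi(-x))$, the condition \eqref{eq:TC} reads $2i(f(0)-g(0))=M(f(0)+g(0))$, that is,
\[
f(0)=Ug(0),\qquad U:=(2i-M)^{-1}(2i+M).
\]
The matrix $U$ is unitary because $M$ is hermitian. Replacing $g$ by $\tilde g=Ug$, we see that $H_M[k]$ is unitarily equivalent to
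\begin{equation}\label{eq:folded}
(f,\tilde g)\mapsto(-if'+W^*\tilde g,\ i\tilde g'+Wf),\qquad f(0)=\tilde g(0),\qquad\text{where } W:=UB .
\end{equation}

\subsection{The matrix $W$}
Write $M=\eta+\sigma\cdot a$ and $B=\sigma\cdot q$ with $a=(\omega,\lambda,\tau)$ and $q=(0,k,m)$, and let
\begin{equation}\label{eq:bc}
b:=\frac d4+1,\qquad c:=\frac d4-1,\qquad \ell:=a\cdot q=\lambda k+\tau m .
\end{equation}
Multiplication by the adjugate of $2i-M$ gives
\begin{align*}
(2i-\eta+\sigma\cdot a)(2i-M)&=(2i-\eta)^2-|a|^2=-4i(\eta+ic),\\
(2i-\eta+\sigma\cdot a)(2i+M)&=(2i+\sigma\cdot a)^2-\eta^2=4i(ib+\sigma\cdot a).
\end{align*}
The first line is $\det(2i-M)\neq0$. Hence $U=-(ib+\sigma\cdot a)/(\eta+ic)$, and \eqref{eq:pauli} yields
\[
W=-\frac{\ell+i\,\sigma\cdot n}{\eta+ic},\qquad n:=bq+a\times q .
\]
The vector $a\times q=(\lambda m-\tau k,-\omega m,\omega k)$ is orthogonal to $q$, so
\begin{equation}\label{eq:s}
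s:=|n|=\sqrt{(b^2+\omega^2)(k^2+m^2)+(\tau k-\lambda m)^2}.
\end{equation}
Thus $W$ is diagonal in an orthonormal eigenbasis of $\sigma\cdot n$, and its eigenvalues are
\begin{equation}\label{eq:w}
w_\pm=\frac{-\ell\pm is}{\eta+ic}=z_\pm+i\mu_\pm,\qquad
z_\pm:=\frac{-\eta\ell\pm cs}{\eta^2+c^2},\qquad
\mu_\pm:=\frac{c\ell\pm\eta s}{\eta^2+c^2}.
\end{equation}
From $W^*W=B^2$ we also get
\begin{equation}\label{eq:modulus}
z_\pm^2+\mu_\pm^2=|w_\pm|^2=k^2+m^2 .
\end{equation}

\subsection{Decoupling}
Expand $f$ and $\tilde g$ in this eigenbasis. Then \eqref{eq:folded} splits into two parts, one for each of $w_+$ and $w_-$. The part that belongs to $w=z+i\mu$ acts on pairs of scalar functions by
\[
(\alpha,\beta)\mapsto(-i\alpha'+\bar w\beta,\ i\beta'+w\alpha),\qquad\alpha(0)=\beta(0).
\]
The unitary substitution $u=(\alpha+\beta)/\sqrt2$, $v=i(\alpha-\beta)/\sqrt2$ turns it into
\begin{equation}\label{eq:hw}
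h_w\begin{pmatrix}u\\v\end{pmatrix}:=
\begin{pmatrix}z&-\partial_x+\mu\\ \partial_x+\mu&-z\end{pmatrix}
\begin{pmatrix}u\\v\end{pmatrix},\qquad
\dom(h_w)=H^1(\R_+)\oplus H^1_0(\R_+).
\end{equation}
We have proved the following statement.

\begin{proposition}\label{prop:split}
For every hermitian $M$ and all $k,m\in\R$ one has $H_M[k]\cong h_{w_+}\oplus h_{w_-}$, where $w_\pm$ are given by \eqref{eq:w}.
\end{proposition}

\section{Diagonalization of the fiber operators}\label{sec:fibers}

In this section we diagonalize $h_w$ for $w=z+i\mu\in\{w_+,w_-\}$. We use the polar decomposition \cite[Theorem~VIII.32]{RS1}: if $Q$ is closed and densely defined, then $|Q|=(Q^*Q)^{1/2}$ has the same domain as $Q$, and $Q=V|Q|$ with a partial isometry $V$ from $(\ker Q)^\perp$ onto $(\ker Q^*)^\perp$.

Let $Q=-\partial_x+\mu$ on $H^1_0(\R_+)$. This operator is closed and injective. Its adjoint is $Q^*=\partial_x+\mu$ on $H^1(\R_+)$, so $Q$ and $Q^*$ are the off-diagonal entries in \eqref{eq:hw}. Moreover,
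\[
Q^*Q=L+\mu^2,\qquad
\ker Q^*=\begin{cases}\C\,\mathrm e^{-\mu x}&\text{if }\mu>0,\\ \{0\}&\text{if }\mu\le0,\end{cases}
\]
where $L=-\partial_x^2$ on $H^2(\R_+)\cap H^1_0(\R_+)$ is the Dirichlet Laplacian.

As $Q$ is injective, $V$ is an isometry of $L^2(\R_+)$ onto $(\ker Q^*)^\perp$. Hence $(u_0,u_1)\mapsto u=u_0+Vu_1$ is unitary from $\ker Q^*\oplus L^2(\R_+)$ onto $L^2(\R_+)$. Since $Q^*=|Q|V^*$, we have $u\in\dom(Q^*)$ if and only if $u_1\in\dom(|Q|)$, and
\[
h_w\begin{pmatrix}u_0+Vu_1\\v\end{pmatrix}
=\begin{pmatrix}zu_0+V(zu_1+|Q|v)\\ |Q|u_1-zv\end{pmatrix}.
\]
Therefore
\[
h_w\cong z|_{\ker Q^*}\oplus\bigl(\sigma_1|Q|+\sigma_3z\bigr).
\]
The Fourier sine transform turns $L$ into $p^2$, and hence the second summand into multiplication by $\sigma_1\sqrt{p^2+\mu^2}+\sigma_3z$ in $L^2(\R_+,\dd p;\C^2)$. By \eqref{eq:modulus} this matrix has the eigenvalues $\pm\sqrt{p^2+k^2+m^2}$. So the second summand is unitarily equivalent to $F[k]$. Together with Proposition~\ref{prop:split} and \eqref{eq:free}, this proves the next result.

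\begin{theorem}\label{thm:fiber}
For every hermitian $M$ and all $k,m\in\R$,
\[
H_M[k]\cong H_0[k]\oplus\bigoplus_{j\in\{+,-\}:\ \mu_j(k)>0}z_j(k),
\]
where each number $z_j(k)$ acts in $\C$. In particular, $H_M[k]$ is self-adjoint.
\end{theorem}

\section{Spectrum of the two-dimensional Dirac operator}\label{sec:2d}

In this section we integrate Theorem~\ref{thm:fiber} over $k$ and read off the spectrum. The unitary map in that theorem depends on $k$ only through eigenbases of matrices $\sigma\cdot\xi$, with $\xi$ continuous in $k$ or in $(p,k)$, and through the unit vector $\sqrt{2\mu}\,\mathrm e^{-\mu x}$ (for $\mu>0$) and the isometry $V$, with $\mu=\mu_\pm(k)$. All of these are measurable in $k$. For $V$ this holds because $V=Q(L+\mu^2)^{-1/2}$ is continuous in $\mu\ne0$, so that $V$ is a Borel function of $\mu\in\R$. Hence the family $H_M[k]$ is measurable, and the direct integral of the unitary maps gives the following theorem.

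\begin{theorem}\label{thm:model}
Let $Z_\pm$ be the operator of multiplication by $z_\pm$ in $L^2(I_\pm)$, where $I_\pm:=\{k\in\R\,|\,\mu_\pm(k)>0\}$. For every hermitian $M$ and every $m\in\R$, the operator $\hat H_M$ is self-adjoint and
\[
\hat H_M\cong\hat H_0\oplus Z_+\oplus Z_- .
\]
\end{theorem}

\subsection{Spectral types}
Assume now that $(d,\omega)\neq(-4,0)$, which means $b^2+\omega^2>0$. On the open set $I_\pm$ we have $k^2+m^2>0$ by \eqref{eq:modulus}. Hence $s>0$ there by \eqref{eq:s}, and $z_\pm$ is real analytic on $I_\pm$.

Let $J$ be a connected component of $I_\pm$. If $z_\pm$ is constant on $J$, we speak of a flat band. Its value is an eigenvalue of infinite multiplicity, because the eigenspace contains $L^2(J)$. Otherwise the zeros of $z_\pm'$ in $J$ are isolated. On each of the countably many intervals that remain when they are removed, the substitution $t=z_\pm(k)$ turns $Z_\pm$ into multiplication by $t$ in $L^2$ of an interval. (This standard substitution also appears in \cite[Appendix~A]{BHT23}.) So the part of $Z_\pm$ in $L^2(J)$ is purely absolutely continuous, with spectrum $\overline{z_\pm(J)}$.

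Theorem~\ref{thm:model} now shows that $\sigma_{\rm sc}(\hat H_M)=\emptyset$, that $\sigma_{\rm p}(\hat H_M)$ consists of the values of the flat bands, and that $\sigma_{\rm ac}(\hat H_M)$ is the closure of the union of $\sigma(\hat H_0)$ and the ranges of the other bands. It remains to find the flat bands.

\subsection{The case $d=4$}
Here $c=0$ and $\eta^2=4+|a|^2>\tau^2$, and \eqref{eq:w} reduces to
\[
z_\pm=-\frac{\lambda k+\tau m}{\eta},\qquad\mu_\pm=\pm\frac s\eta .
\]
One of the sets $I_\pm$ is empty, and the other contains $\R\setminus\{0\}$. If $\lambda\neq0$, the band is nowhere flat and its range is dense in $\R$. If $\lambda=0$, it is flat with value $-\tau m/\eta$. This value lies in $(-|m|,|m|)$ when $m\neq0$.

\subsection{The case $d\neq4$}
Here $c\neq0$. The real part of $(\eta+ic)w_\pm=-\ell\pm is$ gives $c\mu_\pm=\eta z_\pm+\ell$. Therefore
\begin{equation}\label{eq:I}
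I_\pm=\bigl\{k\in\R\,\big|\,(d-4)\bigl(\eta z_\pm(k)+\lambda k+\tau m\bigr)>0\bigr\}.
\end{equation}

Let $m\neq0$. If $z_\pm$ were constant on an interval, then $s$ would be affine there by \eqref{eq:w}, and the polynomial $s^2$ would be the square of a real affine function. But by \eqref{eq:s} this polynomial has degree two and no real zero. So there is no flat band.

Let $m=0$. Then $\sigma_{\rm ac}(\hat H_M)\supset\sigma(\hat H_0)=\R$. Moreover, $w_\pm(tk)=tw_\pm(k)$ for $t>0$. Hence a flat band must have the value $0$, and one exists if and only if $i\in\{w_+(k),w_-(k)\}$ for $k=1$ or for $k=-1$. For these $k$, by \eqref{eq:w} and \eqref{eq:modulus}, the numbers $(\eta+ic)w_\pm=-\lambda k\pm is$ are precisely the complex numbers with modulus $|\eta+ic|$ and real part $-\lambda k$. The number $(\eta+ic)i=-c+i\eta$ is one of them if and only if $c=\lambda k$. So a flat band exists exactly when $d-4=\pm4\lambda$.

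This completes the proof of the main theorem.

\begin{theorem}\label{thm:main}
Let $m,\eta,\tau,\lambda,\omega\in\R$ with $(d,\omega)\neq(-4,0)$. Then $\hat H_M$ is self-adjoint and $\sigma_{\rm sc}(\hat H_M)=\emptyset$. The other parts of its spectrum are as follows.
\begin{itemize}
\item[{\rm(i)}] For $d=4$ and $\lambda\neq0$ one has $\sigma_{\rm ac}(\hat H_M)=\R$ and $\sigma_{\rm p}(\hat H_M)=\emptyset$.
\item[{\rm(ii)}] For $d=4$ and $\lambda=0$ one has
\[
\sigma_{\rm ac}(\hat H_M)=(-\infty,-|m|]\cup[|m|,+\infty),\qquad\sigma_{\rm p}(\hat H_M)=\{-\tau m/\eta\}.
\]
The eigenvalue has infinite multiplicity. It is an isolated point in the gap $(-|m|,|m|)$ if $m\neq0$, and it is embedded if $m=0$.
\item[{\rm(iii)}] For $d\neq4$ one has
\[
\sigma_{\rm ac}(\hat H_M)=(-\infty,-|m|]\cup[|m|,+\infty)\cup\overline{z_+(I_+)}\cup\overline{z_-(I_-)},
\]
with $z_\pm$ from \eqref{eq:bc}--\eqref{eq:w} and $I_\pm$ from \eqref{eq:I}. If $m=0$ and $d-4=\pm4\lambda$, then $\sigma_{\rm p}(\hat H_M)=\{0\}$, and this eigenvalue is embedded and has infinite multiplicity. Otherwise $\sigma_{\rm p}(\hat H_M)=\emptyset$.
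\end{itemize}
\end{theorem}

For $\omega=0$ the bands in (iii) are
\[
z_\pm(k)=\frac{-\eta(\lambda k+\tau m)\pm c\sqrt{(\tau^2+b^2)k^2-2\lambda\tau mk+(\lambda^2+b^2)m^2}}{\eta^2+c^2}.
\]
These are the bands of \cite{BHT23}, on the same domains \eqref{eq:I}. The formula there has $|c|$ in front of the root, which only exchanges the two labels when $d<4$. Thus Theorem~\ref{thm:main} contains \cite[Theorem~6.2]{BHT23} in full.

\subsection{Special cases}
Formula \eqref{eq:w} gives the examples of \cite[Section~6.4]{BHT23} directly. For $\tau=\lambda=\omega=0$ it becomes
\[
w_\pm=\pm\frac{\eta^2-4+4i\eta}{\eta^2+4}\sqrt{k^2+m^2},
\]
so for $\eta\neq0$ the only band is $\sgn(\eta)\frac{\eta^2-4}{\eta^2+4}\sqrt{k^2+m^2}$. For $\eta=0$, which covers the Lorentz scalar and the magnetic interactions, we have $c<0$ and $w_\pm=(\pm s+i\ell)/c$. The two bands $\pm s/c$ are then present exactly where $\lambda k+\tau m<0$.

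\begin{remark}
Theorem~\ref{thm:model} also applies in the confining case $(d,\omega)=(-4,0)$. There $s=|\tau k-\lambda m|$, so the bands are piecewise affine and again $\sigma_{\rm sc}(\hat H_M)=\emptyset$; compare \cite{GL}.
\end{remark}

\end{document}
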